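\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[The de Bruijn--Newman constant is non-negative]
{A short proof that the de Bruijn--Newman constant is non-negative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real $t$, let
$$ H_t(z) = \int_0^\infty e^{tu^2}\Phi(u)\cos(zu)\,du $$
be de Bruijn's deformation of the Riemann xi function, and let $\Lambda$ be the
least $t$ for which $H_t$ has only real zeroes. Newman's conjecture
$\Lambda\geq 0$ was proved by Rodgers and Tao, and then more simply by Dobner.
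Both proofs require asymptotics for $H_t$ at negative times.

We give a short proof that requires none. If $H_{-a}$ has only real zeroes for
some $a>0$, we multiply it by a real quadratic and let the product evolve to
time $0$. By Rolle's theorem the result has at most one pair of non-real zeroes.
But the result is an explicit expression in $H_0$, $H_0'$ and $H_0''$, and the
Euler product shows that for a suitable quadratic it has at least two pairs.
\end{abstract}

\maketitle

\section{Introduction}

Write
\begin{equation}\label{xi}
 \xi(s) := \frac{s(s-1)}{2}\pi^{-s/2}\Gamma\left(\frac s2\right)\zeta(s),
 \qquad
 H_0(z) := \frac18\,\xi\left(\frac{1+iz}{2}\right),
\end{equation}
so that the Riemann hypothesis says that $H_0$ has no zeroes off the real axis.
By a classical formula \cite[\S 10.1]{titch}, $H_0$ is the member $t=0$ of the
family of even entire functions
\begin{equation}\label{ht}
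 H_t(z) := \int_0^\infty e^{tu^2}\Phi(u)\cos(zu)\,du \qquad (t\in\R),
\end{equation}
where
\begin{equation}\label{phi}
 \Phi(u) := \sum_{n=1}^\infty
 \left(2\pi^2n^4e^{9u}-3\pi n^2e^{5u}\right)\exp(-\pi n^2e^{4u}).
\end{equation}
This family solves the backwards heat equation
$\partial_tH_t=-\partial_{zz}H_t$. The work of de Bruijn \cite{debr} and Newman
\cite{newman} shows that the set of $t$ for which $H_t$ has only real zeroes is a
half-line $[\Lambda,\infty)$, with $-\infty<\Lambda\leq 1/2$. The Riemann
hypothesis thus amounts to $\Lambda\leq0$, and Newman conjectured that
$\Lambda\geq0$. Table \ref{lower} lists some of the steps towards this
conjecture; for upper bounds see \cite{polymath}.

\begin{table}[ht]
\caption{Selected lower bounds on $\Lambda$, by date of publication.}\label{lower}
\begin{tabular}{|l|l|}
\hline
Bound & Source \\
\hline
$-50$ & Csordas--Norfolk--Varga 1988 \cite{cnv} \\
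$-4.379\times10^{-6}$ & Csordas--Smith--Varga 1994 \cite{csv} \\
$-1.15\times10^{-11}$ & Saouter--Gourdon--Demichel 2011 \cite{sgd} \\
\hline
$0$ & Rodgers--Tao 2020 \cite{rt} \\
$0$ (second proof) & Dobner 2021 \cite{dobner} \\
\hline
\end{tabular}
\end{table}

Our purpose is to give a simpler proof of the theorem of Rodgers and Tao.

\begin{theorem}\label{main}
For every $t<0$, the function $H_t$ has a non-real zero. Equivalently,
$\Lambda\geq0$.
\end{theorem}

We first recall the earlier proofs. Rodgers and Tao \cite{rt} assume that
$\Lambda<0$, count the zeroes of $H_t$ using saddle point estimates, and follow
their motion by energy methods. They find that the zeroes of $\zeta$ would be
almost evenly spaced, contrary to known results on small gaps. The simplest
proof we know of in the literature is that of Dobner \cite{dobner}, which Suo
\cite{suo} has recently adapted to other zeta functions. Dobner shows that for
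$t<0$, after a nonlinear change of variable and a normalization, $H_t$ is
asymptotic to the Dirichlet series $\sum_n\exp(\frac t4\log^2n)n^{-s}$. He then
proves that this series has a zero, and transfers the zero to $H_t$ by almost
periodicity. Most of the work lies in the asymptotic formula, which is obtained
by estimating a contour integral.

The proof below uses no asymptotic formula for $H_t$ with $t\neq0$, no auxiliary
Dirichlet series whose zeroes must be found, and nothing about the spacing of
zeroes. It replaces them by an exact identity. Suppose that $H_{-a}$ has only
real zeroes, where $a>0$, and let $D=d/dz$. For any complex $w$, the real entire
function $(z-w)(z-\bar w)H_{-a}(z)$ has at most one zero in the lower half-plane.
The evolution $e^{-aD^2}$ from time $-a$ to time $0$ cannot increase this count,
and it turns multiplication by $z$ into the operator $z-2aD$. So
\begin{equation}\label{planted}
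 (z-w-2aD)(z-\bar w-2aD)H_0
\end{equation}
also has at most one zero in the lower half-plane. This is a statement about
$H_0$ alone, and we can test it where the Euler product converges. When
$|\Im w|$ is large, it says roughly that the map
\begin{equation}\label{omega}
 \omega(z) := z-2a\frac{H_0'}{H_0}(z)
\end{equation}
takes the value $w$ at most once. However, at a height $T$ where
$p^{iT}\approx-1$ for many primes $p$, the divergence of $\sum_p1/p$ makes
$\omega$ take a value twice, however small $a$ may be.

\begin{remark}
Dobner's method gives more than Theorem \ref{main}: it locates non-real zeroes,
and it applies to the extended Selberg class, whose members need not have an
Euler product. We do not reprove these further results.
\end{remark}

\subsection{Acknowledgments}

Several ingredients are borrowed. Lemma \ref{poly} is classical; its first part
is a case of the Hermite--Poulain theorem (see \cite[Chapter 5]{rs}, and
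\cite{warner} for entire functions). The Gaussian integral in Lemma \ref{approx}
is a standard form of the heat flow, and versions of it appear in
\cite{rt,dobner}. Using Kronecker's theorem to prescribe the phases $p^{iT}$ is
Bohr's method (see \cite[Chapters VIII and XI]{titch}), and our final passage to
a limit along vertical translates parallels Dobner's use of almost periodicity
and Rouch\'e's theorem. The idea that \eqref{omega} should be nearly injective
was suggested by the injectivity of the analogous subordination map for free
convolution with a semicircle law, due to Biane \cite{biane}. The new step, as
far as we know, is to extract this property by inserting a quadratic factor, and
to play it against the Euler product.

\subsection{Notation}

From now on we suppose, towards a contradiction, that $a>0$ is a fixed number
for which
$$ H_{-a} \text{ has only real zeroes.} $$
The letter $p$ always denotes a prime. In an operator, $z$ stands for
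multiplication by $z$, and $D=d/dz$. For a polynomial $P$ we define the finite
sum
$$ e^{-aD^2}P := \sum_{k\geq0}\frac{(-a)^k}{k!}D^{2k}P. $$

For $f$ holomorphic on a connected open set $\Omega$, let $N_\Omega(f)$ be the
number of zeroes of $f$ in $\Omega$, counted with multiplicity, with the
convention that $N_\Omega(f)=0$ if $f$ vanishes identically. When $\Omega$ is the
open lower half-plane we write simply $N(f)$. Thus a non-zero real polynomial $P$
has exactly $2N(P)$ non-real zeroes. We also set
$$ U := \{z\in\C:\Im z<-1\}. $$
The substitution $s=(1+iz)/2$ maps $U$ onto the half-plane $\Re s>1$. Hence $H_0$
has no zeroes in $U$, and \eqref{omega} defines a holomorphic function $\omega$
on $U$.

Besides the Euler product and the divergence of $\sum_p1/p$, we use four textbook
results.
\begin{itemize}
\item (Hurwitz) If holomorphic functions $f_n$ converge to $f$ locally uniformly
on $\Omega$, then $N_\Omega(f)\leq\liminf_nN_\Omega(f_n)$.
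\item (Hadamard) If $f$ is entire of order less than $1$ and $f(0)\neq0$, then
$f(z)=f(0)\prod_j(1-z/z_j)$, where $z_j$ runs over the zeroes of $f$ with
multiplicity, and the product converges absolutely and locally uniformly.
\item (Kronecker \cite[Theorem 444]{hw}) If $\theta_1,\dots,\theta_m\in\R$ are
linearly independent over $\mathbb{Q}$, then for each $\eps>0$ there are
arbitrarily large $T$ with $|e^{iT\theta_j}+1|<\eps$ for all $j$.
\item (Stirling) One has $\frac{\Gamma'}{\Gamma}(s)=\log s+O(1/|s|)$ for
$\Re s\geq1/2$.
\end{itemize}

\section{Dynamics of non-real zeroes}

We need two facts about the flow on polynomials.

\begin{lemma}\label{poly}
Let $P$ be a polynomial.
\begin{itemize}
\item[(i)] If $P$ has real coefficients, then $N(e^{-aD^2}P)\leq N(P)$.
\item[(ii)] One has $e^{-aD^2}(zP)=(z-2aD)e^{-aD^2}P$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $P$ is non-zero, of degree $d$ say, so that it has
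$d-2N(P)$ real zeroes. For real $\eps\neq0$, the real polynomial
$$ (1+\eps D)P=\eps e^{-z/\eps}D(e^{z/\eps}P) $$
also has degree $d$, and by Rolle's theorem it has at least $d-2N(P)-1$ real
zeroes, counted with multiplicity. Hence $2N((1+\eps D)P)\leq2N(P)+1$, which
forces $N((1+\eps D)P)\leq N(P)$. Using this $n$ times with each of
$\eps=\pm\sqrt{a/n}$, we get
$$ N\left(\left(1-\frac anD^2\right)^nP\right)\leq N(P). $$
As $n\to\infty$, the polynomial on the left converges coefficientwise to
$e^{-aD^2}P$, and (i) follows from Hurwitz's theorem.

For (ii), multiply the identity $D^{2k}(zP)=zD^{2k}P+2kD^{2k-1}P$ by $(-a)^k/k!$
and sum over $k$.
\end{proof}

\section{A constraint at time $0$}

In this section we turn the hypothesis on $H_{-a}$ into the following property
of $H_0$.

\begin{proposition}\label{constraint}
For every $w\in\C$, the function
$$ R_w := (\omega-w)(\omega-\bar w)-2a\omega' $$
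satisfies $N_U(R_w)\leq1$.
\end{proposition}

To make use of Lemma \ref{poly}, we approximate by polynomials.

\begin{lemma}\label{approx}
There are real polynomials $P_n$ with only real zeroes such that
$e^{-aD^2}P_n\to H_0$ locally uniformly on $\C$.
\end{lemma}

\begin{proof}
From \eqref{phi}, $\Phi$ is positive on $[0,\infty)$ and
$C:=\int_0^\infty\Phi(u)e^{u^3}\,du$ is finite. Since
$|\cos(zu)|\leq e^{|z|u}\leq\exp(|z|^{3/2}+u^3)$ for $u\geq0$, it follows from
\eqref{ht} that
$$ H_{-a}(0)>0, \qquad |H_{-a}(z)|\leq C\exp(|z|^{3/2}). $$
As $H_{-a}$ is even, $H_{-a}(\sqrt z)$ is entire of order at most $3/4$.
Hadamard's theorem and our hypothesis now give
$$ H_{-a}(z)=H_{-a}(0)\prod_j\left(1-\frac{z^2}{x_j^2}\right) $$
with all $x_j$ real. Let $P_n$ be the same expression with the product restricted
to $j\leq n$. Then $P_n\to H_{-a}$ locally uniformly, and
\begin{equation}\label{dom}
 |P_n(z)|\leq H_{-a}(i|z|)\leq C\exp(|z|^{3/2}).
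\end{equation}

Let $d\mu(r):=(4\pi a)^{-1/2}e^{-r^2/4a}\,dr$, so that
$\int_\R e^{ur}\,d\mu(r)=e^{au^2}$. The odd moments of $\mu$ vanish and its
$2k$-th moment is $(2k)!\,a^k/k!$, so Taylor expansion gives
$$ e^{-aD^2}P_n(z)=\int_\R P_n(z+ir)\,d\mu(r). $$
Also $\int_\R\cos((z+ir)u)\,d\mu(r)=e^{au^2}\cos(zu)$, so \eqref{ht} and Fubini's
theorem give
$$ H_0(z)=\int_\R H_{-a}(z+ir)\,d\mu(r). $$
For any $M>0$, the quantity $\sup_{|z|\leq M}|(P_n-H_{-a})(z+ir)|$ tends to zero
for each $r$. By \eqref{dom} it is at most $2C\exp((M+|r|)^{3/2})$, which is
$\mu$-integrable. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constraint}]
The polynomial $Q_n:=(z-w)(z-\bar w)P_n$ has real coefficients, and
$N(Q_n)\leq1$. By Lemma \ref{poly}(i) we have $N(e^{-aD^2}Q_n)\leq1$, and by two
applications of Lemma \ref{poly}(ii),
$$ e^{-aD^2}Q_n=(z-w-2aD)(z-\bar w-2aD)e^{-aD^2}P_n. $$
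Locally uniform convergence of holomorphic functions passes to their derivatives.
So by Lemma \ref{approx} the right-hand side converges locally uniformly to the
function \eqref{planted}, which therefore has $N\leq1$ by Hurwitz's theorem.

On $U$, the definition \eqref{omega} gives
$(z-\bar w-2aD)H_0=H_0\cdot(\omega-\bar w)$, and then
$$ (z-w-2aD)\bigl(H_0\cdot(\omega-\bar w)\bigr)
   =H_0\cdot\bigl((\omega-w)(\omega-\bar w)-2a\omega'\bigr). $$
Thus \eqref{planted} equals $H_0R_w$ on $U$, and the proposition follows.
\end{proof}

\section{Contradicting the Euler product}

It remains to find a $w$ for which Proposition \ref{constraint} fails. We first
compute a limit of translates of $\omega$. Define the holomorphic function
$$ h(z):=z-ia\sum_p\frac{\log p}{p^{(1+iz)/2}+1} \qquad (z\in U). $$

\begin{lemma}\label{limit}
There are real numbers $T_k$ and complex numbers $b_k$, with $\Im b_k\to-\infty$,
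such that $\omega(z+2T_k)-b_k\to h(z)$ locally uniformly on $U$.
\end{lemma}

\begin{proof}
Put $s=(1+iz)/2$. From \eqref{xi} and \eqref{omega} we have, for real $T$,
\begin{equation}\label{shift}
 \omega(z+2T)=z+2T-ia\frac{\xi'}{\xi}(s+iT),
\end{equation}
and for $\Re s>1$ the Euler product gives
$$ \frac{\xi'}{\xi}(s)=\frac1s+\frac1{s-1}-\frac12\log\pi
   +\frac12\frac{\Gamma'}{\Gamma}\left(\frac s2\right)
   -\sum_p\frac{\log p}{p^s-1}. $$
The numbers $\log p$ are linearly independent over $\mathbb{Q}$. By Kronecker's
theorem we can choose $T_k\geq k$ with $|p^{iT_k}+1|<1/k$ for all $p\leq k$, so
that $p^{iT_k}\to-1$ for each $p$. Now replace $s$ by $s+iT_k$ in the last
display. If $\Re s\geq\sigma>1$, the terms of the sum over $p$ are dominated by
the summable sequence $\log p/(p^\sigma-1)$, so we may pass to the limit term by
term. Applying Stirling's formula to the gamma factor, we obtain
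$$ \frac{\xi'}{\xi}(s+iT_k)=\frac12\log\frac{T_k}{2\pi}+\frac{\pi i}4
   +\sum_p\frac{\log p}{p^s+1}+o(1) $$
as $k\to\infty$, locally uniformly in $\Re s>1$. By \eqref{shift}, the lemma
holds with
$$ b_k:=2T_k+\frac{\pi a}4-\frac{ia}2\log\frac{T_k}{2\pi}. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $y>1$, the function
$$ ih(-iy)=y+a\sum_p\frac{\log p}{p^{(1+y)/2}+1} $$
is real and continuous, and it tends to $+\infty$ as $y\to\infty$. It also tends
to $+\infty$ as $y\to1^+$, by monotone convergence, because $a>0$ and
$\sum_p1/p$ diverges. By the intermediate value theorem it takes some value
twice. So $h$ is non-constant, and there is a $v\in\C$ with
\begin{equation}\label{twice}
 N_U(h-v)\geq2.
\end{equation}

With $T_k$ and $b_k$ as in Lemma \ref{limit}, set
$$ w_k:=b_k+v, \qquad f_k(z):=\omega(z+2T_k)-w_k. $$
Then $f_k\to h-v$ and $f_k'\to h'$ locally uniformly on $U$, while
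$|w_k-\bar w_k|\to\infty$. Since
$\omega(z+2T_k)-\bar w_k=f_k(z)+(w_k-\bar w_k)$, we have for large $k$
$$ \frac{R_{w_k}(z+2T_k)}{w_k-\bar w_k}
   =f_k(z)+\frac{f_k(z)^2-2af_k'(z)}{w_k-\bar w_k}, $$
and this converges to $h(z)-v$ locally uniformly on $U$. The half-plane $U$ is
invariant under real translations, so by Proposition \ref{constraint} the
left-hand side has $N_U\leq1$. Hurwitz's theorem gives $N_U(h-v)\leq1$, which
contradicts \eqref{twice}. Hence $H_{-a}$ has a non-real zero for every $a>0$.
\end{proof}

\end{document}
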